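# The number of connected components in intersections of Schubert cells for arbitrary real semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the connected components of the intersection of two opposite Schubert cells in every flag manifold $G/P$ of every real semisimple group, split or not. The same formula covers all reduced double Bruhat cells, with no genericity assumption.

## 1. Introduction and Main Result

Let $G$ be a connected real semisimple Lie group with trivial center. The manifolds studied below are products over the simple factors of $G$, so we take $G$ simple and noncompact. Fix opposite minimal parabolic subgroups $P_0,P_0^-$ with unipotent radicals $N,N^-$, and put $H=P_0\cap P_0^-$. Let $W$ be the restricted Weyl group and $\alpha_i$, $i\in\Pi$, the simple restricted roots. Put $n=|\Pi|$ and
$$a_{ij}=\alpha_j(\alpha_i^\vee),\qquad d_i=\dim\mathfrak g_{\alpha_i}+\dim\mathfrak g_{2\alpha_i},\qquad \Pi_1=\{i: d_i=1\}.$$

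By the classification of real forms [He, Ch. X], $\Pi_1=\Pi$ exactly when $G$ is split. For nonsplit $G$ the set $\Pi_1$ is empty, except in the following cases with $n\ge2$, where it consists of the long simple roots:

- type $B_n$: $\mathfrak{so}(n,q)$, $q\ge n+2$;
- type $C_n$: $\mathfrak{su}(n,n)$, $\mathfrak{so}^*(4n)$, $\mathfrak e_{7(-25)}$;
- type $F_4$: $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$, $\mathfrak e_{8(-24)}$.

For $J\subseteq\Pi$ let $P_J=P_0W_JP_0$. The orbits of $P_0$ and of $P_0^-$ in $G/P_J$ are the two opposite families of *Schubert cells*. Denote by $\sharp(G,J)$ the number of connected components in the intersection of the two open cells. We also consider the *reduced double Bruhat cells*
$$L^{u,v}=(P_0uP_0\cap P_0^-vP_0^-)/H .$$
For split $G$ these are the manifolds $L^{u,v}(\mathbb R)$ of [Z, GSV].

For split $G$ and $J=\varnothing$, the number $\sharp(G,J)$ was found in [SSV97, SSV98] for type $A$, in [R] for $G_2$, and in [Z] for types $D$ and $E$. Gekhtman, Shapiro and Vainshtein [GSV] completed the list. They obtained $(n+5)2^{n-1}$ for $B_n$ and $C_n$ with $n\ge4$, $30$ for $B_3$ and $C_3$, and $80$ for $F_4$. They also treated generic double Bruhat cells of types $B$ and $C$. Seven [Se] then described the relevant orbits of transvection groups without the genericity assumption.

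Partial flags and nonsplit groups have come up more recently in the study of Anosov subgroups [DGR]. Kineider and Troubat [KT] computed $\sharp(G,J)$ for the self-opposite flag manifolds of $SO_0(p,q)$. Here we determine it for all $G$ and $J$.

Let $\Lambda$ be the set of long simple roots if the restricted root system has type $B_n$, $C_n$ ($n\ge 2$) or $F_4$, and let $\Lambda=\Pi$ otherwise.

**Theorem 1.** *Put $\Theta=\Pi_1\setminus J$ and $r=|\Theta|$. If $\Lambda\not\subseteq\Theta$, then $\sharp(G,J)=2^r$. If $\Lambda\subseteq\Theta\ne\Pi$, then*
$$\sharp(G,J)=\begin{cases}(n+1)2^{r-1}&\text{for type } C_n,\ n\ge2,\\ 11&\text{for type } B_3,\\ 3\cdot2^r&\text{for types } B_n,\ n\ge4,\text{ and } F_4.\end{cases}$$

The remaining possibility $\Theta=\Pi$ is the known case of split $G$ and $J=\varnothing$. For orthogonal groups the numbers agree with [KT]. Comparison with the list in [GW] shows that $\Lambda\subseteq\Theta$ holds exactly when $G/P_J$ projects onto a flag manifold with a positive structure in the sense of Guichard and Wienhard.

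Theorem 1 is a special case of Theorem 4, which counts the components for *any* two opposite Schubert cells in any $G/P_J$, and for *any* $L^{u,v}$. Theorem 3 and Lemma 3 go further and allow the two cells to be replaced by orbits of arbitrary parabolic subgroups containing $P_0$ and $P_0^-$. Cells attached to two non-opposite flags are covered only when both cells are open.

## 2. Proofs

We first describe the manifolds to which the method applies. Put $F=G/P_0$, $C_w=P_0wP_0/P_0$ and $C^w=P_0^-wP_0/P_0$. Then $\dim C_w=\operatorname{codim}C^w=d(w)$, where $d(w)$ is the sum of the $d_i$ over a reduced word for $w$. Write $gP_0\xrightarrow{w}g'P_0$ if $g^{-1}g'\in P_0wP_0$.

For an arbitrary word $\mathbf i=(i_1,\dots,i_m)$, let $Y(\mathbf i)$ be the manifold of galleries
$$P_0=p_0\xrightarrow{s_{i_1}}p_1\xrightarrow{s_{i_2}}\cdots\xrightarrow{s_{i_m}}p_m .$$
Define $\sigma_k\in W$ by $p_k\in C^{\sigma_k}$. The map $p_m:Y(\mathbf i)\to F$ is $P_0$-equivariant, hence transversal to every $C^v$. So $R(v,\mathbf i)=\{\sigma_m=v\}$ is a manifold. It is nonempty exactly when $\mathbf i$ contains a reduced word for $v$ as a subword. If $\mathbf i$ is a reduced word for $w$, then $R(v,\mathbf i)=C_w\cap C^v$.

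Throughout, $X$ is a nonempty manifold of one of two kinds.

**(I)** $X=R(v,\mathbf i)$.

**(II)** $X=\bigl(\bigcup_{x\in\mathcal W_+}C_x\bigr)\cap\bigl(\bigcup_{y\in\mathcal W_-}C^y\bigr)$, where each of $\mathcal W_\pm$ is a double coset of two standard parabolic subgroups of $W$.

In case (II), $X$ is a transversal intersection of two submanifolds of $F$. Let $w$ be the longest element of $\mathcal W_+$, let $v$ be the shortest element of $\mathcal W_-$, and let $\mathbf i$ be a reduced word for $w$. A nonempty stratum $C_x\cap C^y$ has codimension $d(w)-d(x)+d(y)-d(v)$ in $X$, and the open stratum is $R(v,\mathbf i)$. We call the strata of codimension one *outer walls*. For an outer wall, $(x,y)$ is obtained from $(w,v)$ by multiplying one entry, on the left or on the right, by some $s_i$ with $i\in\Pi_1$.

All the manifolds mentioned in the introduction reduce to these two kinds.

*Orbits in $G/P_J$.* Intersect an orbit of a parabolic subgroup containing $P_0$ with an orbit of one containing $P_0^-$. The preimage in $F$ is of kind (II), and the fiber $P_J/P_0$ is connected. For two Schubert cells one may instead take $\mathcal W_+=\{w\}$ and $\mathcal W_-=vW_J$, since $C_w$ is a bundle of cells over its image.

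*Two open cells in arbitrary position.* We may assume they are $C=P_0^-P_J/P_J$ and $wC$. Let $U^-$ be the unipotent radical opposite to $P_J$. Factor $wU^-w^{-1}$ into its intersections with $N^-$ and with $N$. The first factor preserves $C$, so $C\cap wC$ is the product of an affine space and $C\cap(P_0wP_J/P_J)$.

*Double Bruhat cells* (cf. [SW]). The space $G/H$ consists of pairs of opposite flags. With $v^*=w_0v^{-1}w_0$, the cell $L^{u,v}$ is therefore the space of chains
$$P_0\xrightarrow{u}p\xrightarrow{w_0}q\xrightarrow{v^*}w_0P_0 .$$
Lengths add in both factorizations $w_0=v^{-1}\cdot vw_0=vw_0\cdot v^*$. Hence giving $q$ is equivalent to giving the flag $\tilde p\in C^e$ with $p\xrightarrow{v^{-1}}\tilde p\xrightarrow{vw_0}q$. Thus $L^{u,v}\cong R(e,\mathbf i)$, where $\mathbf i$ is a reduced word for $u$ followed by one for $v^{-1}$.

We shall compare $G$ with a split group. Choose an $\mathfrak{sl}_2$-triple in $\mathfrak g_{\alpha_i}\oplus\mathbb R\alpha_i^\vee\oplus\mathfrak g_{-\alpha_i}$ for each $i$. These triples satisfy the Serre relations and generate a split subalgebra with Cartan matrix $(a_{ij})$ and Weyl group $W$ (see [KR]). Let $G'$ be the group of real points of the corresponding simply connected algebraic group, with root homomorphisms $\varphi_i:SL_2\to G'$. Put
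$$y_i(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad \dot s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
A prime marks objects built from $G'$. The map $G'\to G$ embeds $F'$ in $F$ compatibly with both cell decompositions, so $X'\subseteq X$. Primed manifolds are real loci of complex varieties. Divisors, orders of vanishing and Zariski density refer to these varieties.

Next we recall Deodhar's decomposition [De], parametrized as in [MR]; the construction does not need $G$ to be split. Let $N_i^\pm=\exp(\mathfrak g_{\pm\alpha_i}+\mathfrak g_{\pm2\alpha_i})\cong\mathbb R^{d_i}$. Suppose $p_{k-1}=gP_0$ with $g\in N^-\dot\sigma H$, and let $i=i_k$. Then $p_k=gg_kP_0$ for a unique $g_k$ of the following form.

- If $\sigma s_i>\sigma$, then either $g_k\in N_i^-\setminus\{1\}$ and $\sigma_k=\sigma$, or $g_k=\dot s_i$ and $\sigma_k=\sigma s_i$.
- If $\sigma s_i<\sigma$, then $g_k\in N_i^+\dot s_i$ and $\sigma_k=\sigma s_i$.

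In each case $gg_k\in N^-\dot\sigma_kH$, so the procedure can be iterated. The *piece* of $Y(\mathbf i)$ with a given sequence $(\sigma_k)$ is thus a product of spaces $\mathbb R^{d_i}\setminus\{0\}$ and $\mathbb R^{d_i}$. The corresponding piece of $Y'(\mathbf i)$ is obtained by replacing each $\mathbb R^{d_i}$ with a line through the origin. Consequently,
$$\text{every component of every piece meets }Y'(\mathbf i).\tag{1}$$

Define $v_m=v$ and $v_{k-1}=\min(v_k,v_ks_{i_k})$; then $v_0=e$. Put
$$I=\{k:v_{k-1}=v_k\},\qquad U_k=\{\sigma_l=v_l\text{ for all }l\ge k\},\qquad S_k=U_k\setminus U_{k-1}.$$
Then $U_m=R(v,\mathbf i)$, and $T=U_0$ is the piece $\prod_{k\in I}(\mathbb R^{d_{i_k}}\setminus\{0\})$. Its split version $T'$ is a torus with coordinates $t_k$, $k\in I$, defined by $g_k=y_{i_k}(t_k)$.

If $k\notin I$, then $S_k$ is empty and $p_k$ is determined by $p_{k-1}$ on $U_k$. For $k\in I$, let $Y_k\subseteq Y(i_1,\dots,i_{k-1})$ be the manifold $\{\sigma_{k-1}\in\{v_k,v_ks_{i_k}\}\}$. It contains $D_k=\{\sigma_{k-1}=v_ks_{i_k}\}$ as a closed submanifold of codimension $d_{i_k}$. Truncation $U_k\to Y_k$ is a submersion, and $S_k$ is the preimage of $D_k$. So $S_k$ is a closed submanifold of $U_k$ of codimension $d_{i_k}$. Put
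$$B=\{b\in I:\ i_b\in\Pi_1\text{ and }(i_1,\dots,i_{b-1})\text{ contains a reduced word for }v_bs_{i_b}\}.$$
The sets $S_b$, $b\in B$, are the nonempty $S_k$ of codimension one. We call them *inner walls*.

We also need a second coordinate system on $T'$. The variety $Y'(\mathbf i)$ is an affine space with coordinates $z_k$, where
$$p_k=\tilde g_kP_0',\qquad \tilde g_k=\varphi_{i_1}\begin{pmatrix}z_1&-1\\1&0\end{pmatrix}\cdots\varphi_{i_k}\begin{pmatrix}z_k&-1\\1&0\end{pmatrix}.$$
Consider the generalized minors $\Delta_{k,i}=\Delta_{v_k\omega_i,\omega_i}(\tilde g_k)$. Semi-invariance under the two Borel subgroups and restriction to $\dot v_k\varphi_i(SL_2)$ give the following standard facts.

**(M)** The minor $\Delta_{k,i}$ is nonzero wherever $\sigma_k\omega_i=v_k\omega_i$. If $v_ks_i>v_k$, its restriction to $\{\sigma_k\in\{v_k,v_ks_i\}\}$ has a simple zero along $\{\sigma_k=v_ks_i\}$.

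On $T'$ write $\tilde g_k\in g_1\cdots g_kh_kN'$ with $h_k\in H'$, and set $t_k=1$ for $k\notin I$. Since $y_i(t)\in N'\dot s_i\alpha_i^\vee(t)N'$, we get
$$\Delta_{k,i}=\omega_i(h_k),\qquad h_0=1,\qquad h_k=s_{i_k}(h_{k-1})\,\alpha_{i_k}^\vee(t_k)^{-1}.\tag{2}$$
The functions $M_k=\Delta_{k,i_k}$, $k\in I$, are therefore related to the $t_k$ by an invertible triangular monomial transformation. Their definition also gives
$$M_k=\Delta_{k-1,i_k}\,z_k+(\text{a polynomial in }z_1,\dots,z_{k-1}).\tag{3}$$

Appending a reduced word for $v^{-1}w_0$ to $\mathbf i$ identifies $R'(v,\mathbf i)$ with a braid variety, and $T'$ with its Deodhar torus. We use the following theorem of Galashin, Lam and Sherman-Bennett [GLS, Theorem 1.1 and §§1.1–1.3].

**(C)** The variety $R'(v,\mathbf i)$ is smooth, affine and irreducible. Its coordinate ring is a cluster algebra with a skew-symmetrizable exchange matrix. Up to real constant factors, the initial variables $x_k$, $k\in I$, form a basis of the lattice of Laurent monomials in the $t_k$. The mutable variables are the $x_b$ with $S_b'\ne\varnothing$. Along $S'_b$, the variable $x_b$ has order one and the other $x_k$ have order zero.

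An algorithm for computing this seed is given in [GLS, §7]. For $v=e$ the data we need are written out in Lemma 4.

Label the orthants of $T'$ by $V=\mathbb F_2^I$, with standard basis $e_k$. The orthant where all $x_k$ are positive gets the label $0$, and adding $e_k$ changes the sign of $t_k$. A Laurent monomial defines a linear form on $V$ by reduction of its exponents modulo $2$. For an inner or outer wall $S$ put
$$\theta_S=\sum_{k\in I}(\operatorname{ord}_{S'}t_k)\,e_k\in V.$$
Crossing $S'$ at a general real point adds $\theta_S$ to the label.

For $b\in B$ write $\theta_b=\theta_{S_b}$. Let $x_b\bar x_b=\Phi_b^++\Phi_b^-$ be the exchange relation, and let $f_b$ be the linear form of $\Phi_b^+/\Phi_b^-$. By (C), adding $\theta_b$ changes the sign of $x_b$ and of no other $x_k$. So the numbers $f_b(\theta_a)$ are entries of the exchange matrix modulo $2$, and
$$\tau_b(\xi)=\xi+f_b(\xi)\theta_b$$
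is an involution. Let $Z_0$ be the span of the $e_k$ with $i_k\notin\Pi_1$. Let $Z$ be spanned by $Z_0$ and the vectors $\theta_S$ of the outer walls. Denote by $\Gamma$ the group generated by the $\tau_b$, $b\in B$, and the translations by $Z$.

We say that an orthant is *adjacent* to a prime divisor if its closure contains a Zariski dense subset of the divisor. The next lemma is a standard fact about logarithmic forms.

**Lemma 1.** *Let a normal variety contain a split torus as a dense open subset, and let $D$ be a prime divisor, all defined over $\mathbb R$. If the invariant volume form of the torus has a pole along $D$, then every orthant is adjacent to $D$.*

*Proof.* Some character has nonzero order along $D$, since otherwise the form has no pole. Choose a basis $\chi_1,\dots,\chi_l$ of characters with $\operatorname{ord}_D\chi_1=a>0$ and $\operatorname{ord}_D\chi_j=0$ for $j>1$. The pole is simple, with residue $\pm a\,d\log\chi_2\wedge\dots\wedge d\log\chi_l|_D$. Hence $\chi_2,\dots,\chi_l$ are algebraically independent on $D$.

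It follows that the order of any Laurent polynomial along $D$ is $a$ times its order in $\chi_1$. So $D$ has the same local ring as the divisor $\{\chi_1=0\}$ in $\mathbb C\times(\mathbb C^*)^{l-1}$. The two varieties are therefore isomorphic over $\mathbb R$ near the generic points of these divisors. Every orthant is adjacent to $\{\chi_1=0\}$. ∎

**Lemma 2.**

(a) *For $b\in B$, the orthant $\xi$ is adjacent to $S_b'$ if and only if $f_b(\xi)=1$.*

(b) *The forms $f_b$, $b\in B$, are linearly independent.*

(c) *If $S$ is an outer wall, then every orthant is adjacent to $S'$.*

*Proof.* (a) This is the argument of [Z, §3]. The exchange relation gives $\Phi_b^+/\Phi_b^-=-1$ on $S_b'$, so the condition is necessary. By the Laurent phenomenon, $\bar x_b$ and the $x_k$, $k\ne b$, are coordinates on an open torus in $R'(v,\mathbf i)$. If $f_b(\xi)=1$, the equation $\Phi_b^++\Phi_b^-=0$ has real solutions in this torus with the signs of $x_k$, $k\neq b$, prescribed by $\xi$. They form a smooth real hypersurface, which is Zariski dense in $\{x_b=0\}=\overline{S_b'}$. Near each of them $x_b$ takes both signs.

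(b) Let $\Omega=\bigwedge_{k\in I}d\log t_k$. For each mutable $b$, it coincides up to sign with the invariant form of the mutated torus, and this torus meets $S_b'$. So $\Omega$ has neither zeros nor poles on $R'(v,\mathbf i)$.

By (M) and (3), $U_b'$ is the product of $\{M_b\ne0\}\subseteq Y_b'\times\mathbb C_{z_b}$ and the torus with coordinates $M_k$, $k>b$. The wall $S'_b$ is the product of $D_b'\times\mathbb C$ and the same torus. The monomial $\Phi_b^+/\Phi_b^-$ is constant on $S_b'$, so it involves no $M_k$ with $k>b$.

Put $\Omega_b=\bigwedge_{k<b}d\log M_k$. By (3),
$$\Omega=\pm\,\Omega_b\wedge\frac{\Delta_{b-1,i_b}\,dz_b}{M_b}\wedge\bigwedge_{k>b}d\log M_k .$$
The factor $\Delta_{b-1,i_b}$ vanishes on $D'_b$, so $\Omega_b$ has a pole there. By Lemma 1, any prescribed signs of the $M_k$, $k\ne b$, occur on some orthant adjacent to $S_b'$. Prescribe the signs that occur on the orthant $0$. Since $f_b(0)=0$, part (a) shows that $M_b$ has an odd exponent in $\Phi_b^+/\Phi_b^-$. The forms $f_b$ are thus unitriangular in the coordinates $M_k$.

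(c) The closure $\bar R$ of $R'(v,\mathbf i)$ in $F'$ is a Richardson variety. It is normal and projective, and the sum of its boundary divisors is anticanonical [KLS, Corollary 4.7 and Lemma 5.4]. Let $\Omega_0$ be a rational top form whose divisor is minus this sum. The form $\Omega$ is regular on $R'(v,\mathbf i)$ and, being logarithmic, has at most simple poles elsewhere. Hence $\Omega/\Omega_0$ is regular on $\bar R$, and so is a nonzero constant. Thus $\Omega$ has a pole along the boundary divisor $\overline{S'}$, and Lemma 1 applies. ∎

For double Bruhat cells of split groups, the following statement is Zelevinsky's theorem [Z].

**Theorem 2.** *The connected components of $X$ correspond bijectively to the $\Gamma$-orbits in $V$.*

*Proof.* Every component of $T$ meets $T'$. Two orthants lie in the same component of $T$ exactly when their labels differ by an element of $Z_0$.

Build $X$ from $T$ by adding $S_1,\dots,S_m$ and then, in case (II), the remaining strata in order of increasing codimension. At each step the union is open in $X$, and the added set is a closed submanifold of it of positive codimension. No new components appear, and components can merge only when a wall $S$ is added. In that case the components on the two sides of each point of $S$ merge. This unordered pair of components is locally constant along $S$, so it suffices to examine one point in each component of $S$.

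Each wall is a union of pieces, for $\mathbf i$ or, if $S=C_x\cap C^y$, for a reduced word of $x$. By (1), each component of $S$ contains a component of $S'$. The latter is Zariski dense in the smooth irreducible variety $S'$. We may therefore examine a general point of $S'$.

At such a point $X'$ is transversal to $S$. Indeed, $S$ comes from two cells $C,\tilde C$ of the same family whose labels differ by some $s_i$, $i\in\Pi_1$, with $\tilde C$ a hypersurface in $C\cup\tilde C$. The transversality noted at the start of this section identifies the normal line to $S$ with the normal line to $\tilde C$ in $C\cup\tilde C$, and likewise for $S'$. At the $H$-fixed point of $\tilde C$ this line is a root space conjugate to $\mathfrak g_{\alpha_i}$, so it is the same for $G$ and $G'$. The other points of $\tilde C'$ are translates of this one by $N'$ or $N'^-$.

The two sides of $S$ thus contain points of orthants $\xi$ and $\xi+\theta_S$, with $f_b(\xi)=1$ if $S=S_b$. So every merger is effected by an element of $\Gamma$. Conversely, by Lemma 2(a,c), all such pairs of orthants lie in a common component of $X'$, hence of $X$. ∎

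To count the orbits, form a directed graph $\Sigma$ on $B$, with an arrow $a\to b$ when $f_b(\theta_a)=1$. Its strongly connected components are called *blocks*. By skew-symmetrizability, the $2$-adic order of the symmetrizer is monotone along arrows, and is unchanged exactly when the reverse arrow is present. So all arrows inside a block are two-way, and we regard a block as a connected undirected graph.

A vertex is *below* a block $K$ if it lies outside $K$ and can be reached from $K$ by a directed path. A vertex is *dead* if it can be reached, possibly by a path of length zero, from some $a$ with $f_a|_Z\ne0$. The other vertices, and their blocks, are *live*. An *antichain* is a set $\mathcal A$ of live blocks, possibly empty, none of which is below another. Let $B_{\mathcal A}$ consist of the dead vertices and the vertices below blocks of $\mathcal A$. Put
$$Z_{\mathcal A}=Z+\langle\theta_b:b\in B_{\mathcal A}\rangle,\qquad r(\mathcal A)=\dim(V/Z_{\mathcal A})-|B\setminus B_{\mathcal A}|,$$
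$$E_{\mathcal A}=\Bigl\{\rho=(\rho_K)\in\bigoplus_{K\in\mathcal A}\mathbb F_2^K:\ \sum_b\rho_b\theta_b\in Z_{\mathcal A}\Bigr\}.$$
The forms $f_b$ with $b\notin B_{\mathcal A}$ vanish on $Z_{\mathcal A}$.

For a connected graph $K$, let $\epsilon_b$ be the standard basis of $\mathbb F_2^K$, and let $A$ be the alternating form given by the adjacency matrix. Applying the forms $f_b$, $b\in K$, shows that $\rho_K$ lies in the radical of $A$ whenever $\rho\in E_{\mathcal A}$. For a linear form $\phi$ on $\mathbb F_2^K$, the *$\phi$-action* is generated by the maps
$$\tau_b^\phi(\zeta)=\zeta+\bigl(\phi(\epsilon_b)+A(\zeta,\epsilon_b)\bigr)\epsilon_b .$$
It commutes with translation by any vector $\rho$ of the radical. Call an orbit *nontrivial* if it is not a fixed point. Let $\nu(K,\rho)$ be the average, over all $\phi$, of the number of nontrivial orbits preserved by translation by $\rho$.

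If $O_\phi$ is the orbit of $0$ under the $\phi$-action, then the orbit of $\zeta$ is $\zeta+O_{\phi+A(\zeta,\cdot)}$. Weighting each point by the inverse size of its orbit gives
$$\nu(K,\rho)=\sum_{\phi\ne0,\ \rho\in O_\phi}\frac1{|O_\phi|}.\tag{4}$$

The next theorem uses the observation, made in [GSV, Theorem 3] for two blocks and in [Se] for a chain of blocks, that a block which acts nontrivially frees all coordinates below it.

**Theorem 3.** *The number of connected components of $X$ equals*
$$\sum_{\mathcal A}2^{r(\mathcal A)}\sum_{\rho\in E_{\mathcal A}}\ \prod_{K\in\mathcal A}\nu(K,\rho_K),$$
*where $\mathcal A$ runs over all antichains.*

*Proof.* Call a live block $K$ *active* at $\xi$ if $f_b(\xi)=1$ for some $b\in K$. Let $\mathcal A(\xi)$ be the set of active blocks that lie below no other active block. Translations by $Z$, and the $\tau_b$ with $b$ dead, do not change any live $f_c$. If $b$ is live and $\tau_b$ moves $\xi$, then the block of $b$ is active both before and after the move, and the only other blocks affected lie below it. Hence $\mathcal A(\xi)$ is constant on $\Gamma$-orbits.

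Let $\mathcal O$ be an orbit with antichain $\mathcal A$, and put $V_{\mathcal O}=\{\eta:\mathcal O+\eta=\mathcal O\}$. We claim that $Z_{\mathcal A}\subseteq V_{\mathcal O}$. The subspace $V_{\mathcal O}$ contains $Z$ and is stable under every $\tau_b$, so it contains $\theta_b$ whenever $f_b$ does not vanish on it. In particular, it contains all dead $\theta_b$, and with $\theta_a$ it contains every $\theta_b$ such that $a\to b$.

It remains to treat an arrow $a\to b$ with $a\in K\in\mathcal A$ and $b\notin K$. There are no arrows from $b$ to $K$. Hence the group $\Gamma_K=\langle\tau_c:c\in K\rangle$ fixes $\theta_b$, and
$$(\tau_a\tau_b)^2\xi=\xi+f_a(\xi)\theta_b .$$
For adjacent $a,c\in K$ one has $f_a\circ\tau_c=f_a+f_c$. By connectedness, the span of the forms $f_a\circ\gamma$, $\gamma\in\Gamma_K$, contains all $f_c$, $c\in K$. So for each $\xi\in\mathcal O$ there is $\gamma\in\Gamma_K$ with $f_a(\gamma\xi)=1$. Then $\gamma^{-1}(\tau_a\tau_b)^2\gamma\xi=\xi+\theta_b$, which proves the claim.

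We may therefore count the orbits with antichain $\mathcal A$ in $V/Z_{\mathcal A}$. They fill the set where every block of $\mathcal A$ is active and $f_b=0$ for all other $b\notin B_{\mathcal A}$. Only the commuting groups $\Gamma_K$, $K\in\mathcal A$, move points of this set.

To such a point $\xi$ attach the nonzero forms $\phi_K$ defined by $\phi_K(\epsilon_b)=f_b(\xi)$. By Lemma 2(b), each tuple $(\phi_K)$ of nonzero forms arises from exactly $2^{r(\mathcal A)}$ points. The orbit of $\xi$ is a translate of the image of $O=\prod_KO_{\phi_K}$ under a linear map with kernel $E_{\mathcal A}$. Translations by $E_{\mathcal A}$ commute with the action, so this orbit has $|O|/|E_{\mathcal A}\cap O|$ elements. Summing the inverse sizes and using (4) gives the term of $\mathcal A$ in the formula. Theorem 2 completes the proof. ∎

We now evaluate $\nu$. Call $K$ a *line graph of order $\mu$* if its vertices are the edges of a connected loopless multigraph on $\mu$ vertices, two edges being adjacent when they have exactly one common end. Let $\partial:\mathbb F_2^K\to\mathbb F_2^\mu$ send an edge to the sum of its ends. Then $A(\zeta,\eta)=\partial\zeta\cdot\partial\eta$, so a vector $\rho$ of the radical has $\partial\rho=0$ or $\partial\rho=(1,\dots,1)$.

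**Lemma 3.** *If $K$ is not a line graph, then $\nu(K,\rho)=1+\delta_{\rho,0}$. If $K$ is a line graph of order $\mu$ and $\varkappa=2^{\mu-|K|-2}$, then*
$$\nu(K,\rho)=\begin{cases}1+\delta_{\rho,0}+(\mu-5)\varkappa&\text{if }\partial\rho=0,\\ 1-\varkappa&\text{if }\partial\rho\ne0.\end{cases}$$

*Proof.* Let $Q$ be the quadratic form with polarization $A$ and $Q(\epsilon_b)=1$ for all $b$. Then $Q_\phi=Q+\phi$ is invariant under the $\phi$-action. Call $\phi$ *ordinary* if there are exactly two nontrivial orbits and $Q_\phi$ separates them. For such $\phi$, the number of nontrivial orbits preserved by $\rho$ is
$$\beta(\phi)=1+(-1)^{Q_\phi(\rho)}.$$
The average of $\beta$ over all $\phi$ is $1+\delta_{\rho,0}$.

A *basic move* replaces $\epsilon_c$ by $\epsilon_c+\epsilon_a$, where $a$ and $c$ are adjacent. It replaces $\tau_c^\phi$ by $\tau_a^\phi\tau_c^\phi\tau_a^\phi$, so it changes neither the orbits nor $Q$. It takes a line graph to a line graph with the same $\mu$ and $\partial$. We use two known results.

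- Basic moves turn any connected graph into a tree that either contains $E_6$ or is a path with extra leaves at one end ([BH]; see [Se, §2]). A tree of the second kind is the line graph of a path whose last edge is multiple.
- If $K$ contains an induced $E_6$, then every $\phi$ is ordinary [SSVZ, Theorem 6.2]. To match the setting there, adjoin a basis vector whose pairing with $\mathbb F_2^K$ is $\phi$.

These results prove the first assertion.

Now let $K$ be a line graph. Choose a spanning tree of the multigraph and an edge $b$ of it. A basic move with a tree edge $a$ acts on the ends of a non-tree edge by the transposition of the ends of $a$. These transpositions generate $S_\mu$, so we may make all non-tree edges parallel to $b$. Then $\ker\partial$ has dimension $|K|-\mu+1$ and is spanned by the vectors $\epsilon_c+\epsilon_{c'}$ with $c,c'$ in the parallel class of $b$. The form $Q$ vanishes on it. We distinguish two cases, as in [Se].

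Suppose $\phi$ does not vanish on $\ker\partial$; then $\mu\ge3$. Choose parallel edges $c,c'$ with $\phi(\epsilon_c)\ne\phi(\epsilon_{c'})$. Each point is moved by exactly one of $\tau_c^\phi,\tau_{c'}^\phi$. So there are no fixed points, and the product of these two maps acts on $\mathbb F_2^K/\ker\partial$ as translation by $\epsilon_b$. Its conjugates generate all translations of this quotient.

Each orbit therefore contains, for any $c$ in the class of $b$, a point moved by $\tau_c^\phi$. If $c''$ is in the same class and $\phi(\epsilon_{c''})=\phi(\epsilon_c)$, then $\tau_{c''}^\phi\tau_c^\phi$ adds $\epsilon_c+\epsilon_{c''}$ to that point. Hence each orbit is invariant under $\ker\partial\cap\ker\phi$, and there are at most two orbits. Since $Q_\phi$ is nonconstant, $\phi$ is ordinary.

Suppose $\phi$ vanishes on $\ker\partial$. This happens for a fraction $2\varkappa$ of all $\phi$. Write $\phi(\zeta)=\eta_0\cdot\partial\zeta$ and put $\eta=\eta_0+\partial\zeta$. The generators act on $\eta$ by transpositions of coordinates, and $\zeta$ is fixed exactly when $\eta$ is constant. A nontrivial orbit contains a point moved by $\tau_b^\phi$, so it is invariant under $\ker\partial$, as above.

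The nontrivial orbits thus correspond to the weights $|\eta|\in[1,\mu-1]$ with the parity of $|\eta_0|$. Averaging over $\eta_0$, their number is $(\mu-1)/2$. If $\partial\rho=0$, all of them are preserved by $\rho$, whereas $\beta(\phi)=2$. If $\partial\rho\ne0$, only the weight $\mu/2$ is preserved. The average number preserved is then $1/2$, whereas $\beta$ has average $1$ over these $\phi$.

The corrections to $1+\delta_{\rho,0}$ are therefore $2\varkappa\bigl(\frac{\mu-1}2-2\bigr)$ and $2\varkappa\bigl(\frac12-1\bigr)$. ∎

For Schubert cells and double Bruhat cells the formula simplifies. Write $\nu(K)=\nu(K,0)$, so that
$$\nu(K)=\begin{cases}2+(\mu-5)\,2^{\mu-|K|-2}&\text{if $K$ is a line graph of order }\mu,\\ 2&\text{otherwise.}\end{cases}$$

**Theorem 4.** *Let $X$ be of kind (I), or of kind (II) with $\mathcal W_+=\{w\}$ and $\mathcal W_-=vW_J$. Put $J_0=\varnothing$ in the first case and $J_0=\{j\in J\cap\Pi_1:vs_j\le w\}$ in the second. Then the number of connected components of $X$ is*
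$$2^r\sum_{\mathcal A}\prod_{K\in\mathcal A}\nu(K),\qquad r=|\{k\in I:i_k\in\Pi_1\}|-|B|-|J_0|.\tag{5}$$
*In particular, (5) counts the components of every $L^{u,v}$, and of every nonempty intersection of two opposite Schubert cells in $G/P_J$.*

*Proof.* The outer walls are $C_w\cap C^{vs_j}$, $j\in J_0$. Denote their vectors by $\theta^j$. It suffices to show that the $\theta_b$ and $\theta^j$ are linearly independent modulo $Z_0$, for then $E_{\mathcal A}=0$ and $r(\mathcal A)=r$ in Theorem 3.

By the list in the introduction, $a_{ji}$ is even whenever $i\in\Pi_1$ and $j\notin\Pi_1$. The lattice spanned by $2\alpha_i^\vee$, $i\in\Pi_1$, and $\alpha_j^\vee$, $j\notin\Pi_1$, is therefore $W$-stable. By (2), the linear form of $\Delta_{k,i}$ vanishes on $Z_0$ for all $k$ and all $i\in\Pi_1$.

By (M), the minor $\Delta_{b-1,i_b}$ has order one along $S_b'$ and order zero along $S_a'$ for $a<b$. For $j\in J_0$, the minor $\Delta_{m,j}$ has order one along the $j$th outer wall and order zero along all other walls. The forms of these minors thus pair unitriangularly with the vectors $\theta_b,\theta^j$. ∎

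When $v=e$, everything can be read off the word $\mathbf i$. Here $I=[1,m]$. Let $b^-$ denote the previous occurrence of the letter $i_b$. Then $B$ consists of the positions $b$ with $i_b\in\Pi_1$ for which $b^-$ exists. For split groups, the moves in the next lemma are those of [Z] written in the coordinates $t_k$; in type $A$ they appear in this form in [AS].

**Lemma 4.** *Let $v=e$ in Theorem 4. For $j\in J_0$ let $l(j)$ be the last occurrence of $j$ in $\mathbf i$. Then*
$$f_b(\xi)=\xi_{b^-}+\xi_b,\qquad \theta_b=e_{b^-}+e_b+\sum_{b^-<k<b}a_{i_bi_k}e_k,\qquad \theta^j=e_{l(j)}+\sum_{k>l(j)}a_{ji_k}e_k .$$

*Proof.* Put $i=i_b$. At a general point of $S_b'$ we have $\sigma_k=s_i$ for $b^-\le k<b$, and $\sigma_k=e$ otherwise. In this range $\Delta_{k,i}=\Delta_{b-1,i}$. By (M), the order of $h_k$ along $S_b'$ is $\alpha_i^\vee$ in this range and zero outside it. Now (2) gives $\theta_b$ and shows that $t_b$ has a pole along $S'_b$. The same computation with the range $k\ge l(j)$ gives $\theta^j$.

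The product $y_{i_1}(t_1)\cdots y_{i_k}(t_k)$ is a regular function of $p_k$ wherever $\sigma_k=e$. Use this for $k=b^--1$ and $k=b$, and apply the additive character of $N'^-$ belonging to $\alpha_i$. We find that $t_{b^-}+t_b$ has no pole along $S_b'$. Hence $t_{b^-}/t_b=-1$ on $S'_b$, and Lemma 2(a) gives $f_b$. ∎

Represent $b\in B$ by the segment $[b^-,b]$ labelled $i_b$. Two segments *interlace* if each contains exactly one end of the other in its interior. Lemma 4 gives the following form of Theorem 4.

**Corollary.** *Let $u,v\in W$ be arbitrary, and let $\mathbf i$ be a reduced word for $u$ followed by one for $v^{-1}$. The number of components of $L^{u,v}$ is given by (5), where $r$ is the number of distinct letters of $\Pi_1$ in $\mathbf i$ and all blocks are live. For $a\neq b$ there is an arrow $a\to b$ exactly when the two segments share an end, or when they interlace and $a_{i_ai_b}$ is odd.*

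For example, a path with $m_0-1\ge1$ vertices is a line graph of order $m_0$, and has $\nu=(m_0-1)/2$. So for a nonsplit group of type $C_n$, every $L^{u,v}$ has $m_0+1$ components, where $m_0$ is the number of occurrences of the long letter. For a generic pair in a split group of type $B_n$ or $C_n$, there are two comparable blocks: such a path, and a block containing $E_6$. This recovers the number $(m_0+5)2^{n-1}$ of [GSV, Theorem 4].

*Proof of Theorem 1.* Apply Theorem 4 with $v=e$ and $w=w_0$. Every letter occurs in $\mathbf i$, so $r=|\Pi_1|-|J\cap\Pi_1|=|\Theta|$. If $\Pi_1=\varnothing$ or $n=1$, then $B$ is empty and the count is $2^r$. For split $A_2$ take $\mathbf i=(1,2,1)$. The only form is $\xi_1+\xi_3$, and it is nonzero on both $\theta^1=e_3$ and $\theta^2=e_2+e_3$. So the count is $2^r$ whenever $J\ne\varnothing$.

In the remaining cases the Coxeter number is at least $4$. Two-color the Dynkin diagram and let $c_+,c_-$ be the products of the simple reflections of each color. Take the reduced word $w_0=c_+c_-c_+\cdots$, in which the number of factors is the Coxeter number [Bo, Ch. V, §6, Ex. 2]. Each letter occurs at least twice, and adjacent letters alternate. The segments with a given label therefore form a path, and any two adjacent letters of $\Pi_1$ have interlacing segments.

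It follows that the segments with labels in $\Lambda$ form one block $K_L$. For split $G$ of type $B_n$, $C_n$ or $F_4$, the other segments form a second block $K_S$, which lies below $K_L$. In all other cases $K_L$ is the only block.

By Lemma 4, all $f_b$ vanish on $Z_0$. For $j\in J_0$, we have $f_b(\theta^j)=1$ on the last segment labelled $j$. If $j\notin\Lambda$, then $f_b(\theta^j)=0$ for all $b\in K_L$. Thus $K_L$ is live exactly when $\Lambda\subseteq\Theta$, and $K_S$ is live exactly when $\Theta=\Pi$. Formula (5) gives $2^r$ if $\Lambda\not\subseteq\Theta$, and
$$\sharp(G,J)=2^r\bigl(1+\nu(K_L)\bigr)\qquad\text{if }\Lambda\subseteq\Theta\ne\Pi .$$

The graph $K_L$ depends only on the type of the restricted root system. For $C_n$ it is a path with $n-1$ vertices, which gives $(n+1)2^{r-1}$. For $B_n$ and $F_4$, apply (5) to the split group with $J=\varnothing$:
$$\sharp(G',\varnothing)=2^n\bigl(1+\nu(K_L)+\nu(K_S)\bigr).$$
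For $B_n$ we have $\nu(K_S)=(n-1)/2$, and for $F_4$ the two blocks are isomorphic. The values from [GSV] quoted in the introduction then yield $\nu(K_L)=2$ for $F_4$ and for $B_n$ with $n\ge4$, which gives $3\cdot2^r$. For $B_3$ they yield $\nu(K_L)=7/4$. Here $r=2$, so the count is $11$. ∎
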